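# A completeness theorem for tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every identity between maps, vector fields, forms, vector-valued forms and connections that can be checked in coordinates on $\mathbb R^n$ holds in every tangent category with rational scalars. The objects need not have charts or connections. For arbitrary scalars we prove completeness after adding one symmetry axiom, which is automatic when $2$ is invertible and cannot be dropped. We also address the comparison of cubical and de Rham forms. They agree in all degrees under a stable exactness condition, but in general de Rham forms admit no exterior derivative.

## 1. Introduction

Tangent categories [R, CC14] axiomatize the tangent functor. Their objects have no charts, so the identities of differential geometry have been derived from the axioms one at a time, often at length. Examples are the Jacobi identity [CC15], the Bianchi identities [CC17, CL], $d^2=0$ [CLW], the Leibniz rule [AB], and Blohmann's Cartan calculus of cubical forms [B].

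Three general results were known.

- Leung's coherence theorem [L] determines the equations between the structure maps of $T$. It does not cover equations involving further data, such as a vector field.
- Garner [G] embeds every small tangent category in a representable one. This provides infinitesimals, but not coordinates.
- Plotkin [P] proves that the rules of partial differentiation are complete for real functions. He raises the question whether the categorical axiomatizations of differentiation, including tangent categories, are complete or have missing axioms.

We answer this question for a language that contains the identities listed above.

### Conventions

Let $W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j)_{i\le j}$ and $W=W_1$. Let $\mathcal W$ be the category of finite tensor products of the $W_n$ and semiring homomorphisms. We use Leung's theorem [L, Thm. 14.1] in the form given in [G]: a tangent structure is a strong monoidal functor $A\mapsto T^A$ from $\mathcal W$ to endofunctors that sends the *tangent limits* to pointwise limits. These limits are the fibre powers $T_n=T^{W_n}$ of $T=T^W$, and the pullback that identifies $\lambda_2:T_2\to T^2$ with the kernel of $T\pi$. Every $T^A$ preserves them. We write $\lambda$ for the vertical lift, $\tau$ for the flip, and $\mu_n:T^n\to T_n$ for the map to the $n$ edges.

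By a *tangent category* we mean a locally small cartesian tangent category with negatives and a scalar multiplication [AB, Def. 4.15]. Thus there is a commutative ring object $R$ with a linear trivialization $TR\cong R\times R$, and a natural fibrewise module structure $\kappa_X:R\times TX\to TX$ satisfying

- (K1) $\kappa_{TX}(r,\lambda u)=\lambda(ru)$;
- (K2) $T\kappa_X((r,r'),0_u)=\lambda_2(ru,r'u)$;
- (K3) $T\kappa_X(0_r,\xi)=\tau\kappa_{TX}(r,\tau\xi)$.

### The language

Fix a finite set of *sorts*. *Types* are built from the sorts and $R$ by finite products and the functors $T^A$. Up to canonical isomorphism, every type is a product of copies of $R$ and of types $T^AX$ with $X$ a sort. A *signature* is a finite set of symbols of three kinds, where $S,S'$ are types and $X$ is a sort:

- *maps* $f:S\to S'$, subject to no condition;
- *fields* $K:S\times T^AX\to TX$, such that $K(s,\xi)$ has the same base point as $\xi$;
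- *splittings* $H:T_2X\to T^2X$, such that $\mu_2H=\mathrm{id}$.

Functions and forms are maps. Vector fields and vector-valued forms are fields. Connections are splittings. A sort need not carry a splitting.

*Terms* are built from the symbols and the structure morphisms by composition, the functors $T^A$, and the universal properties of products and tangent limits. The structure morphisms are identities, projections, the transformations induced by $\mathcal W$, negation, $\kappa$, the ring operations of $R$, and the canonical isomorphisms, including $TR\cong R\times R$.

A *model* interprets the sorts and symbols in a tangent category. A term is *defined* in a model if the cones used to build it commute. An equation *holds* if both sides are defined and equal. A *polynomial model* is a model in smooth manifolds whose sorts are spaces $\mathbb R^n$ and whose symbols are polynomial.

### Results

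Consider the following axiom on generalized elements $\xi$ of $T^2X$, for all objects $X$.

> **(Sym)** If the two edges of $\xi$ are equal, then $\tau\xi=\xi$.

It holds whenever tangent vectors have no $2$-torsion (Remark 6).

**Theorem A (completeness).** *An equation that holds in all polynomial models holds in every model in every tangent category satisfying* (Sym). *Moreover:*

1. *If $R$ does not occur in the signature or the equation, no scalar multiplication is needed.*
2. *If $R$ is a $\mathbb Q$-algebra, terms may contain rational constants, and symbols may be required to be cubical forms or linear connections (§6).*

For $\mathbb Q$-algebras this gives the main theorem of [B] from its classical case, and likewise the Frölicher–Nijenhuis calculus. The next result shows that (Sym) cannot be dropped, and that equations cannot be replaced by implications.

**Theorem B.**

1. *There is a tangent category containing a vector field $v$ with $[v,v]\ne0$.*
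2. *There is a tangent category with real scalars and a $1$-form $\omega:TX\to R$ such that $d\omega:T^2X\to R$ does not factor through a bilinear morphism $T_2X\to R$. In this category an implication between equations fails, although it holds on all manifolds.*

A *de Rham form* is an antisymmetric multilinear morphism $T_nX\to R$. A *cubical form* is an antisymmetric morphism $T^nX\to R$ that is $R$-linear in each direction. Their comparison is posed as a problem in [CLW, §10] and [B, §5.3]. Blohmann proposes that $\mu_2$ should be a coequalizer, expects this to settle degree two, and leaves higher degrees open. The pullback-stable form of his condition settles all degrees.

**Theorem C.** *Suppose $R$ has no $2$-torsion, and there is a subcanonical Grothendieck topology in which every $\mu_2:T^2X\to T_2X$ is a covering. Then $\mu_n^*$ is a bijection from de Rham $n$-forms to cubical $n$-forms, for all $n$ and $X$.*

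To prove Theorem A, we show that every model is infinitesimally a quotient of a submodel of a coordinate model. The intermediate model consists of singular spaces cut out by monomials. The main step is Proposition 7, which lifts all fields simultaneously to such a space.

## 2. Infinitesimal spaces

Let $k$ be a commutative ring. For a functor $X:\mathcal W\to\mathbf{Set}$, we describe $\phi_*=X(\phi)$ as a substitution of variables. For $y\in X(A)$, let $T_y$ be the fibre of $X(A\otimes W)\to X(A)$ over $y$. The new variable is called $\varepsilon$.

A **$k$-space** is such a functor with the following properties and structure.

- (L1) $X(A\otimes W_n)$ is the $n$-th fibre power of $X(A\otimes W)$ over $X(A)$. This gives $T_y$ an addition.
- (L2) Let $y\in X(A\otimes W)$ have last variable $\delta$, and put $y_0=y|_{\delta=0}$. For $u\in T_{y_0}$, let $\ell_y(u)\in T_y$ be the image of $(y,u)\in X(A\otimes W_2)$ under $\delta\mapsto\delta$, $\varepsilon\mapsto\delta\varepsilon$. Then $\ell_y$ is a bijection onto the kernel of $T_y\to T_{y_0}$.
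- (M) The addition on each $T_y$, $y\in X(A)$, is extended to a $k\otimes A$-module structure, naturally in $A$. A monomial $m$ acts by $\varepsilon\mapsto m\varepsilon$. Scalings by elements of $k$ in two different variables commute.

Conditions (L1) and (L2) say that $X$ preserves tangent limits, as in [G]. A **$k$-map** is a natural transformation that is $k$-linear on each $T_y$.

A *point* is an element of $X(\mathbb N)$. Every element has a base point, and $X$ is the disjoint union of its *germs* at its points. The basic example is the *affine space* $\mathbb A_V(A)=V\otimes A$ of a $k$-module $V$.

Write $+_\delta$ for addition in the variable $\delta$. Identities between morphisms of $\mathcal W$ give

$$\delta u=\ell_y(u|_{\delta=0})\quad(u\in T_y),\qquad \ell_y(u)=0_y+_\delta\delta u\quad(u\in T_{y_0}).\tag{1}$$

In the second formula $u$ is regarded as independent of $\delta$, so $\delta u=\lambda u$. That formula and the naturality in (M) show that $\ell_y$ is $k$-linear.

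**Lemma 1.**

(a) *The $k$-spaces form a tangent category $\mathcal E_k$, with $(T^BX)(A)=X(A\otimes B)$ and $R=\mathbb A_k$.*

(b) *Let $Z$ be an object of a tangent category $\mathcal C$, and let $k=\mathcal C(Z,R)$. Then $\underline X(A)=\mathcal C(Z,T^AX)$ defines a functor $\mathcal C\to\mathcal E_k$ preserving all the structure used in terms. If $\mathcal C$ has no scalar multiplication, the same holds with $k=\mathbb Z$ and $R$ omitted.*

*Proof.* (a) Products and tangent limits are computed pointwise, so Leung's theorem gives the tangent structure. Define $\kappa$ by (M). Axioms (K2) and (K3) are immediate. Axiom (K1) holds because $\lambda u=\delta u$ is linear in the variable $\varepsilon$ and symmetric in $\delta,\varepsilon$.

We must also check that $\kappa$ is a $k$-map. This says $c_\delta(ru)=(c_\delta r)(c_\delta u)$, where $c_\delta$ scales $\delta$ by $c\in k$. The elements $r\in k\otimes A\otimes W$ with this property form a subring containing $k\otimes A$. It contains $\delta$ by (1) and (K1).

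(b) Leung's theorem gives (L1) and (L2). The ring $R$ is a differential object whose multiplication obeys the Leibniz rule [AB, Props. 4.9, 4.17]. Hence $\underline R(A)=k\otimes A$ as rings, naturally in $A$, and $T^A\kappa_X$ defines the module structures.

Axiom (K2) at $(r,r')=(0,1)$ says that a new variable $\delta$ acts by $\varepsilon\mapsto\delta\varepsilon$ on vectors independent of $\delta$. Substituting $\delta\mapsto m$ gives the rule for monomials. Axiom (K3) says that the identification $\underline{T^BX}=T^B\underline X$ respects scalings. Scalings in different variables then commute, by naturality of $\kappa$ with respect to the morphism $\kappa_X$.

Without scalars, let $a\in A$ act on the abelian group $T_y$ by $\varepsilon\mapsto a\varepsilon$. ∎

A $k$-space satisfies (Sym) if every element of $X(A\otimes W\otimes W)$ whose two restrictions to $X(A\otimes W)$ agree is symmetric. These spaces form a full tangent subcategory of $\mathcal E_k$. It contains all subspaces of affine spaces, and it contains $\underline X$ if $\mathcal C$ satisfies (Sym).

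For a finite set $J$, let $W^J=W^{\otimes J}$, with variables $\varepsilon_j$. For $J'\subset J$ write $\varepsilon_{J'}=\prod_{j\in J'}\varepsilon_j$, and similarly for other products. Elements of $X(W^J)$ are called *cubes*. Setting variables to zero gives their *faces*. The next lemma is the strong difference of synthetic differential geometry [KL].

**Lemma 2.** *For $J$ ordered and nonempty, $T_x$ acts freely on the $J$-cubes based at a point $x$. The orbits of this action $\xi\dotplus u$ are the sets of cubes with the same proper faces. The action commutes with $k$-maps. In an affine space it adds $u\varepsilon_J$.*

*Proof.* Let $y$ be the face of $\xi$ on which the last variable vanishes, so that $\xi\in T_y$. Let $\ell:T_x\to T_y$ be the composite of the lifts (L2) in the other variables. Put $\xi\dotplus u=\xi+\ell(u)$.

It suffices to show that $\ell$ is a bijection onto the vectors that vanish on all proper faces of $y$. By (L2), such a vector is $\ell_y(u')$ for a unique $u'$. Since the lifts are natural and injective, $u'$ vanishes on all proper faces of $y_0$. The converse follows from naturality. Now use induction on $|J|$. ∎

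A *simplex* of $A\in\mathcal W$ is a set $\rho$ of generators with nonzero product. Let $r_\rho:A\to W^\rho$ kill the other generators. Applying (L1) to each tensor factor gives

$$X(A)=\lim_\rho X(W^\rho).\tag{2}$$

Let $\Delta$ be a nonempty family of subsets of $J$, closed under taking subsets. Put

$$D_\Delta(A)=\{\phi:W^J\to A\mid \phi(\varepsilon_{J'})=0\text{ for all }J'\notin\Delta\}.$$

**Lemma 3 (pasting).** *Evaluation at the projections $W^J\to W^{J'}$ identifies natural transformations $D_\Delta\to X$ with families of cubes $\eta_{J'}\in X(W^{J'})$, $J'\in\Delta$, that are compatible with faces.*

*Proof.* We use a polarization in the spirit of [L]. Assume $J\neq\emptyset$ and fix a family $\eta$.

Call $\phi\in D_\Delta(A)$ *small* if $J'=\{j:\phi(\varepsilon_j)\ne0\}$ lies in $\Delta$. Then $\phi$ factors through $W^{J'}$, and pushing $\eta_{J'}$ forward defines $\langle\phi\rangle\in X(A)$. This is natural in $A$.

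Call $\phi$ *local* if every $r_\rho\phi$ is small. Then (2) defines $\langle\phi\rangle$. This extends the first definition and commutes with homomorphisms that kill a set of generators.

Form $A[J]$ by replacing each tensor factor $W_n$ of $A$ by $W_{n|J|}$. Its generators are $a_j$, for $a$ a generator of $A$ and $j\in J$. Define $\iota_j:A\to A[J]$ by $a\mapsto a_j$, and $\nabla:A[J]\to A$ by $a_j\mapsto a$. The map $\nabla$ kills no nonzero element. Consequently:

- each $\psi:A\to B$ induces a homomorphism $\psi[J]:a_j\mapsto\iota_j\psi(a)$;
- each $\phi\in D_\Delta(A)$ gives $\hat\phi\in D_\Delta(A[J])$, with $\hat\phi(\varepsilon_j)=\iota_j\phi(\varepsilon_j)$.

We have $\nabla\hat\phi=\phi$, $\nabla\psi[J]=\psi\nabla$ and $\widehat{\psi\phi}=\psi[J]\hat\phi$.

A *selection* is a quotient $q$ of $A[J]$ that keeps, in each tensor factor, only the generators with one chosen index $j$. Every homomorphism $A[J]\to W^\rho$ of the form $r_\rho\psi[J]$ factors through a selection. Indeed, generators with different indices go to elements involving disjoint variables. If two of them survive, their product is nonzero, so they lie in different factors.

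For a selection $q$, the elements $q\hat\phi(\varepsilon_j)$ involve disjoint sets of factors. The nonzero ones therefore have nonzero product, so $q\hat\phi$ is small. Taking $\psi=\mathrm{id}$ above shows that $\hat\phi$ is local.

Define $\Phi(\phi)=\nabla_*\langle\hat\phi\rangle$. Writing $r_\rho\psi[J]=gq$, we get

$$(r_\rho\psi[J])_*\langle\hat\phi\rangle=g_*\langle q\hat\phi\rangle=\langle r_\rho\widehat{\psi\phi}\rangle .$$

By (2), $\psi[J]_*\langle\hat\phi\rangle=\langle\widehat{\psi\phi}\rangle$. Applying $\nabla_*$ shows that $\Phi$ is natural. If $\phi$ is small, so is $\hat\phi$, and $\Phi(\phi)=\langle\phi\rangle$. Finally, naturality forces the values on small elements, then on local ones, and then on all $\phi=\nabla\hat\phi$. ∎

## 3. Monomial spaces

From now on $k\neq0$. Let $I$ be a set of *letters* and $\mathbb N^{(I)}$ the free commutative monoid on $I$. A **shape** is a nonempty downward closed subset $\Sigma\subset\mathbb N^{(I)}$. A *word* is a map $w:J\to I$ with $J$ finite. Its *content* is $|w|=\sum_jw_j$, and $w_{J'}$ denotes its restriction to $J'$.

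Let $k^{(I)}$ be the free module with basis $(e_i)$. An *expression* over $A$ is a finite list of terms

$$\sum_{j\in J}c_je_{w_j}m_j,\qquad c_j\in k,\quad m_j\in A,\quad m_j^2=0 .$$

It is *admissible* if $m_{J'}\ne0$ implies $|w_{J'}|\in\Sigma$ for all $J'\subset J$. Let $F_\Sigma(A)\subset k^{(I)}\otimes A$ be the set of values of admissible expressions. This is a subfunctor.

Consider four moves on expressions:

1. delete a term with $m_j=0$;
2. split a term with $m_j=m+m'$ into two terms;
3. delete a term with $c_j=0$;
4. merge two terms with the same $w_j$ and $m_j$.

They preserve admissibility. For move 2 this uses the absence of cancellation over $\mathbb N$, which also gives $m^2=mm'=m'^2=0$. The moves bring any expression to its *reduced* form, which is the expansion of its value in the basis $e_im$, with $m$ a monomial. So an element lies in $F_\Sigma$ exactly when its reduced expression is admissible.

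It follows that $F_\Sigma$ is a $k$-space. It is closed under scalings. It satisfies (L1) because a nonzero monomial involves at most one generator of $W_n$. It satisfies (L2) because the substitution there is an injective homomorphism taking monomials to monomials.

A **monomial space** is a disjoint union of spaces $F_\Sigma$. The affine space of a free module is monomial. Each of its germs is a translate of $\hat{\mathbb A}^I:=F_{\mathbb N^{(I)}}$.

A **$\Sigma$-family** in $X$ assigns a cube $\xi_w\in X(W^J)$ to every word $w:J\to I$ with $|w|\in\Sigma$, compatibly with faces and with bijections of index sets. The *generic cubes* $\zeta_w=\sum_je_{w_j}\varepsilon_j$ form a $\Sigma$-family in $F_\Sigma$.

**Proposition 4.** *For every $k$-space $X$, the rule $p\mapsto(p\zeta_w)_w$ is a bijection from $k$-maps $F_\Sigma\to X$ to $\Sigma$-families in $X$.*

*Proof.* Let $\xi$ be a family. Fix $(c_j,w_j)_{j\in J}$ and put $\Delta=\{J':|w_{J'}|\in\Sigma\}$. The tuples $(m_j)$ giving admissible expressions form $D_\Delta$. Let $\eta_{J'}$ be $\xi_{w_{J'}}$ with each variable $\varepsilon_j$ scaled by $c_j$. Lemma 3 assigns to each admissible expression over $A$ an element of $X(A)$, naturally in $A$. Any $k$-map with family $\xi$ must take these values, which proves uniqueness.

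For existence, we check invariance under the moves. In each case the two sides are natural transformations on some $D_{\Delta'}$. For moves 1 and 4, use the complex of the shorter list. For move 3, use that of the longer list. For move 2, use that of the longer list with the subsets containing both new indices removed. By Lemma 3, it suffices to compare the two sides at the projections. There moves 1 and 2 are tautologies, and moves 3 and 4 are the identities $0u=0$ and $cu+c'u=(c+c')u$. We obtain a natural transformation $p$ with $p\zeta_w=\xi_w$.

It remains to prove that $p$ is $k$-linear on $T_y$. By (2), we may assume that $y$ is a cube. The map $p$ is additive, and $T_y$ is spanned by its elements of the form $y+e_im\varepsilon$, with $m$ a monomial or $1$. Such an element is an iterated lift of $y'+e_i\varepsilon$, where $y'$ is the face of $y$ on which the variables of $m$ vanish. Lifts are $k$-linear and commute with $p$, so we may assume $m=1$.

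Now $p(y+ce_i\varepsilon)$ and $c\,p(y+e_i\varepsilon)$ are natural in the tuple $(m_j)$ of an expression for $y$, on the complex $\{J':|w_{J'}|+i\in\Sigma\}$. They agree at the projections by construction. Lemma 3, applied to $TX$, shows that they are equal. ∎

A $\Sigma$-family in an affine space $\mathbb A_V$ has the form $\xi_w=\sum_{J'\subset J}a_{|w_{J'}|}\varepsilon_{J'}$, with arbitrary *Taylor coefficients* $a_\alpha\in V$, $\alpha\in\Sigma$. By Lemma 3, the corresponding map is

$$p\Big(\sum_jc_je_{w_j}m_j\Big)=\sum_{J'\subset J,\ m_{J'}\ne0}c_{J'}\,a_{|w_{J'}|}\,m_{J'}.\tag{3}$$

In particular, every $k$-map $F_\Sigma\to\mathbb A_V$ extends to $\hat{\mathbb A}^I$.

For $B\in\mathcal W$, let $\Sigma_B$ be the shape formed by the simplices of $B$. By (2), elements of $X(B)$ are $\Sigma_B$-families in $X$. More generally, $\Gamma$-families in $T^BX$ are $(\Gamma\times\Sigma_B)$-families in $X$.

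**Lemma 5.** *Monomial spaces are closed under finite products and the functors $T^B$. The germ of $T^BF_\Sigma$ at $z\in F_\Sigma(B)$ is $z+F_\Gamma$, for a shape $\Gamma$ whose letters are the basis vectors $e_ib$ of $k^{(I)}\otimes B$.*

*Proof.* Clearly $F_\Sigma\times F_{\Sigma'}=F_{\Sigma\times\Sigma'}$. Given a multiset $\gamma$ of letters $e_ib$, append the letters occurring in the reduced expression of $z$. Let $\gamma\in\Gamma$ if every sublist whose $b$'s have nonzero product has the sum of its $i$'s in $\Sigma$. This defines a shape. A product of monomials $m_jb_j$ in $A\otimes B$ is nonzero exactly when both $\prod m_j$ and $\prod b_j$ are nonzero. So $z+\sum c_j(e_{i_j}b_j)m_j$ is $\Sigma$-admissible over $A\otimes B$ exactly when the sum is $\Gamma$-admissible over $A$. ∎

**Remark 6.** Let $\xi$ be a $2$-cube and $u$ a vector at its base point. By Proposition 4, they are the images of $e_1\varepsilon_1+e_2\varepsilon_2$ and $e_3\varepsilon$ under one map from a monomial space. Hence $\tau(\xi\dotplus u)=\tau\xi\dotplus u$. If the edges of $\xi$ agree, then $\tau\xi=\xi\dotplus u$ for some $u$, and applying $\tau$ gives $2u=0$. By Lemma 1(b) with $k=\mathbb Z$, a tangent category whose tangent vectors have no $2$-torsion satisfies (Sym).

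## 4. Lifting to monomial spaces

**Proposition 7.** *Let $X$ be a $k$-space satisfying* (Sym). *Every $k$-map $g:F_\Sigma\to X$ factors as $F_\Sigma\to G\xrightarrow{p}X$, with $G$ monomial, so that the following holds. For every monomial space $Q$, every $B\in\mathcal W$ and every field $K:Q\times T^BX\to TX$, there is a field $\tilde K:Q\times T^BG\to TG$ with*

$$Tp\circ\tilde K=K\circ(1\times T^Bp).$$

The letters of $G$ will be all natural operations that produce a tangent vector from part of a $\Sigma$-family. A word is allowed when the family is large enough for its operations to be applied in succession.

*Proof.* **Step 1: operations.** For a shape $\sigma\subset\Sigma$, let $X^\sigma(C)$ be the set of $\sigma$-families in $T^CX$. Let $P_\sigma(A)$ be the set of transformations $X^\sigma(C)\to X(C\otimes A)$ that are natural in $C$. With the pointwise structure, $P_\sigma$ is a $k$-space satisfying (Sym). Let $\mathfrak g_\sigma$ be its tangent space at the point $\eta\mapsto\eta_\emptyset$.

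Restriction of families gives $k$-maps $P_\sigma\to P_{\sigma'}$ for $\sigma\subset\sigma'$. Evaluation at the family of $g$ gives a $k$-map $\mathrm{ev}:P_\Sigma\to X$. A field $K$ induces, by postcomposition, natural transformations $K:Q\times T^BP_\sigma\to TP_\sigma$ compatible with all these maps.

The sum $\sigma+\sigma'=\{\alpha+\alpha'\}$ of two shapes is a shape. An element $U\in\mathfrak g_\sigma$ acts on families by

$$U:X^{\sigma+\sigma'}(C)\to X^{\sigma'}(C\otimes W),\qquad (U\eta)_{w'}=U\big((\eta_{w'\sqcup w})_w\big).$$

Here the variables of $w'$ are treated as part of $C$. This action is natural in $C$ and commutes with restriction to smaller $\sigma'$. Setting the new variable to zero in $U\eta$ gives the restriction of $\eta$ to $\sigma'$.

**Step 2: the space $G$.** Take as letters the disjoint union of all the sets $\mathfrak g_\sigma$, and order it totally. A letter in $\mathfrak g_\sigma$ has *weight* $\sigma$. The weight of a word is the sum of the weights of its letters, and the empty word has weight $\{0\}$. For $\sigma\subset\Sigma$, the contents of the words with weight contained in $\sigma$ form a shape. Let $G_\sigma$ be its monomial space, and put $G=G_\Sigma$.

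For such a word, order its index set so that its letters are $U_1\le\dots\le U_r$. Define a cube $\theta_w$ of $P_\sigma$ by

$$\theta_w(\eta)=(U_r\cdots U_1\eta)_\emptyset .$$

By Step 1, setting $\varepsilon_j=0$ deletes $U_j$. If $U_j=U_{j+1}$, the two corresponding faces agree, so (Sym) makes $\theta_w$ symmetric in $\varepsilon_j,\varepsilon_{j+1}$. Thus $\theta_w$ is independent of the ordering, and the $\theta_w$ form a family.

Proposition 4 gives $k$-maps $p_\sigma:G_\sigma\to P_\sigma$. They are compatible with enlarging $\sigma$, and

$$p_\sigma(e_U\varepsilon)=U\qquad(U\in\mathfrak g_\sigma).\tag{4}$$

Put $p=\mathrm{ev}\circ p_\Sigma$.

For each letter $i$ lying in $\Sigma$, let $\partial_i\in\mathfrak g_{\{0,i\}}$ be the operation $\eta\mapsto\eta_i$. The word $(\partial_{w_j})_j$ has weight $\{\alpha:\alpha\le|w|\}$, and its cube is $\eta\mapsto\eta_w$. Hence $e_i\mapsto e_{\partial_i}$ maps $F_\Sigma$ into $G$, and its composite with $p$ is $g$.

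**Step 3: the form of the lift.** Fix $K$. By Lemma 5, each germ of $Q\times T^BG$ is a space $F_\Gamma$, and we construct $\tilde K$ on one germ at a time. The letters of $\Gamma$ are those of a germ of $Q$, together with the $e_Ub$. For a word $w$ on $J$ with content $\gamma\in\Gamma$, the generic cube is a pair $(q_w,y_w)$, where

$$y_w=z+\sum_je_{U_j}b_j\varepsilon_j\in G(W^J\otimes B).$$

The sum runs over those $j$ for which $w_j$ has the form $e_{U_j}b_j$.

Let $\sigma(\gamma)\subset\Sigma$ be the smallest shape with $y_w\in G_{\sigma(\gamma)}$. It is the union of the weights of those sublists of the reduced expression of $y_w$ whose monomials have nonzero product.

Call $j$ *basic* if $w_j=e_{U_j}\cdot1$. Let $J'\subset J$, and let $J''$ be a set of basic indices disjoint from $J'$. Multiplying a nonzero monomial of $W^{J'}\otimes B$ by $\varepsilon_{J''}$ leaves it nonzero. Therefore

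$$\sigma(|w_{J'}|)+\sum_{j\in J''}\operatorname{weight}(U_j)\ \subset\ \sigma(\gamma).\tag{5}$$

We will choose letters $Y(\gamma)\in\mathfrak g_{\sigma(\gamma)}$ and put

$$\chi_w=\sum_{j\text{ basic}}e_{U_j}\varepsilon_j+\sum_{J'\subset J}e_{Y(|w_{J'}|)}\,\varepsilon_{J'}\varepsilon .$$

A nonzero product of these monomials uses at most one term of the second sum. So (5) shows that $\chi_w\in G_{\sigma(\gamma)}(W^J\otimes W)$, whatever the choices.

**Step 4: the choices.** By induction on $|J|$, we arrange that

$$p_\sigma(\chi_w)=K(q_w,p_\sigma y_w),\qquad\sigma=\sigma(\gamma).\tag{6}$$

Choose one word $w$ of content $\gamma$. Let $\chi'$ be $\chi_w$ with the term $J'=J$ omitted. It is already determined.

The cubes $p_\sigma(\chi')$ and $K(q_w,p_\sigma y_w)$ of $P_\sigma$ have the same proper faces. For the faces $\varepsilon_j=0$, this is the induction hypothesis pushed forward to $P_\sigma$. For the face $\varepsilon=0$, it holds because $K$ is a field. By Lemma 2, there is a unique $Y(\gamma)\in\mathfrak g_\sigma$ with

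$$K(q_w,p_\sigma y_w)=p_\sigma(\chi')\dotplus Y(\gamma).$$

Since $\chi_w=\chi'\dotplus e_{Y(\gamma)}$, equation (4) gives (6). Relabelling gives (6) for the other words of content $\gamma$.

The $\chi_w$ form a $\Gamma$-family in $TG$, and so define a $k$-map $\tilde K$. On generic cubes, $\tilde K$ preserves base points, and applying $\mathrm{ev}$ to (6) gives $Tp\circ\tilde K=K\circ(1\times T^Bp)$. Both statements then hold everywhere, by Proposition 4. ∎

Spaces with a splitting have smooth covers. Part of the next statement is analogous to Bertram's linearization of iterated tangent bundles of manifolds [Be].

**Proposition 8.** *Let $X$ be a $k$-space that satisfies* (Sym) *and has a splitting. Let $x$ be a point, and let $(v_i)_{i\in I}$ generate $T_x$. There is a $k$-map $p:\hat{\mathbb A}^I\to X$ with $p(0)=x$ and $p(e_i\varepsilon)=v_i$. For shapes $\Gamma'\subset\Gamma$ and a $\Gamma$-family in $X$, every lift through $p$ of its restriction to $\Gamma'$ extends to a lift of the whole family.*

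*Proof.* We first show that any compatible system of proper faces, based at $x$, bounds a cube. Such a system consists of a $J$-cube $y$ and compatible vectors $u_{J'}$ over the proper faces of $y$. We need a vector in $T_y$ that restricts to them.

The splitting makes each map $T_y\to T_{y_0}$ surjective. Hence $T_y\to T_x$ is surjective. Choose $J'$ of least cardinality with $u_{J'}\ne0$. By the proof of Lemma 2, $u_{J'}=\ell(v)$ for some $v\in T_x$. Lift $v$ to $\hat v\in T_y$. By (1), the vector $\varepsilon_{J'}\hat v$ restricts to $u_{J'}$ on $J'$, and to zero on the faces not containing $J'$. Subtract its restrictions from the system and repeat. The process terminates, and the sum of the vectors used is the required vector.

Now construct a family $\xi_w$ by induction on length, starting from $x$ and the $v_i$. For one word $w$ of each content, choose a cube with the prescribed faces. By (Sym), it is invariant under transpositions of equal letters, and hence under the stabilizer of $w$. Relabelling therefore defines the cubes for the other words. Proposition 4 gives $p$.

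To extend a lift, choose its Taylor coefficients $a_\gamma$, $\gamma\notin\Gamma'$, by induction on length. With $a_\gamma=0$, the image cube has the correct proper faces. By Lemma 2 it differs from the required cube by an element of $T_x$. Take $a_\gamma$ to be a preimage of this element in $k^{(I)}$. ∎

If $(v_i)$ is a basis, the lifts are unique, and $p$ is a formal coordinate system at $x$.

## 5. Proof of Theorem A

Let $t_1,t_2:S\to S'$ be terms that are equal in all polynomial models. We use induction on the total number of uses of tangent limits in $t_1$ and $t_2$. The commutativity of each cone used is expressed by equations with fewer such uses, and these hold in all polynomial models. So we may assume that $t_1,t_2$ are defined in every model satisfying (Sym).

**Step 1: passing to $k$-spaces.** Take a model in a category $\mathcal C$ satisfying (Sym). Let $Z$ be the interpretation of $S$, and put $k_0=\mathcal C(Z,R)$. Without scalars, put $k_0=\mathbb Z$. Lemma 1 gives a model $M$ in $\mathcal E_{k_0}$. It suffices to prove the equation in $M$, since we can then evaluate at $\mathrm{id}_Z$.

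Choose a surjection $k\to k_0$ from a polynomial ring over $\mathbb Z$, or over $\mathbb Q$ if rational constants are used. Regard the spaces of $M$ as $k$-spaces. Splitting each map symbol into components, we may assume that its target is $R$ or $T^BX$ for a sort $X$.

**Step 2: a monomial cover.** We construct a model $\tilde M$ in $\mathcal E_k$ with monomial sorts, together with $k$-maps $h:\tilde X\to X$ that are surjective at every $A$ and commute with the symbols. On scalars, $h$ is $\mathbb A_k\to\mathbb A_{k_0}$. By Lemma 5, all types of $\tilde M$ will be monomial, so symbols can be lifted on one germ $F_\Gamma$ of their source at a time.

A symbol with target $R$ is lifted by lifting its Taylor coefficients.

Suppose the signature contains a splitting for the sort $X$. Let $\tilde X$ be the disjoint union, over all points of $X$, of the spaces given by Proposition 8. That proposition, with $\{0\}\subset\Sigma_A$, gives surjectivity. It also lifts every symbol with target $T^BX$. Indeed, we must lift a $(\Gamma\times\Sigma_B)$-family, and the lift is prescribed on

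- $\{0\}$, for a map;
- $\Gamma\times\{0\}$, for a field;
- $\Gamma\times\Sigma_{W_2}\subset\Gamma\times\Sigma_{W\otimes W}$, for a splitting.

For the other sorts we add germs in countably many stages. At stage $0$, view each element of each $X(A)$ as a map $F_{\Sigma_A}\to X$, and add to $\tilde X$ the space $G$ of Proposition 7. This ensures surjectivity.

At each later stage, consider each map symbol $f$ with target $T^BX$, and each untreated germ $F_\Gamma$ of its source built from the germs already present. The composite $fh$ on this germ corresponds to a map $F_{\Gamma\times\Sigma_B}\to X$. Add its space $G$ to $\tilde X$. The factorization through $G$ defines the lift of $f$ on this germ.

A germ of a type involves only finitely many germs of sorts, so every germ is eventually treated. Finally, Proposition 7 lifts all fields on these sorts, with $Q$ the parameter type of $\tilde M$.

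By induction on terms, $h$ commutes with $t_1$ and $t_2$. It is surjective on every type. So it suffices to prove the equation in $\tilde M$.

**Step 3: an affine envelope.** For each sort, let $V$ be the free $k$-module on the disjoint union of the letters of all germs of $\tilde X$, with one extra basis vector for each germ. Translating each germ by its extra vector embeds $\tilde X$ in $\bar X=\mathbb A_V$. By Lemma 5, each type of $\tilde M$ is then a subspace of the corresponding affine type, and its germ at a point $z$ has the form $z+F_\Gamma$ in the standard basis.

Each symbol is determined by its *principal part*, which is a $k$-map to an affine space. For a map, this is the map itself. For a field, it is the coefficient of $\varepsilon$. For a splitting, it is the coefficient of $\varepsilon_1\varepsilon_2$. On affine spaces, principal parts are subject to no condition. Extend them by setting all missing Taylor coefficients to zero, at all points.

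This gives a model $\bar M$ with affine sorts that contains $\tilde M$ as a submodel. It suffices to prove the equation in $\bar M$.

**Step 4: interpolation.** As in [P], we finish with Hermite interpolation. Fix $A$ and an element $a\in\bar S(A)$. The evaluation of $t_1(a)$ and $t_2(a)$ is a finite computation. Structure morphisms and factorizations through tangent limits act by the usual coordinate formulas, which do not depend on $k$ or on the dimensions. Each use of a symbol is an instance of (3).

The computation therefore involves finitely many basis vectors, finitely many Taylor coefficients at finitely many points, and finitely many indeterminates of $k$. Embed the polynomial ring on these indeterminates in $\mathbb R$. Distinct points remain distinct.

By the Chinese remainder theorem, a real polynomial map can have finitely many prescribed partial derivatives at finitely many distinct points. So there is a polynomial model, on the real spans of these basis vectors, whose partial derivatives are the Taylor coefficients used. In that model, (3) is the ordinary Taylor formula, and the evaluation at the image of $a$ is the image of the same computation. The two results agree by hypothesis. The embedding is injective, so $t_1(a)=t_2(a)$.

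This proves Theorem A, apart from the constraints on symbols in part 2, which we treat next. ∎

## 6. Forms and connections

In this section $R$ is a $\mathbb Q$-algebra, so (Sym) holds. A *vector-valued cubical form* is an antisymmetric field $T^nX\to TX$ that is $R$-linear in each direction. For $r\in R^n$, let $r\cdot\xi$ be the cube $\xi$ scaled by $r_j$ in direction $j$. A *linear connection* is a splitting with $H(r_1u,r_2v)=r\cdot H(u,v)$. We write $\operatorname{Alt}$ for the signed sum over all permutations of the directions.

*End of the proof of Theorem A(2).* Let $\Phi(r)$ be a term with values in $R$, or in tangent vectors whose base point is independent of $r$. Then $\partial\Phi=\partial_{r_1}\cdots\partial_{r_n}\Phi|_{r=0}$ is again a term. Each derivative is obtained by applying $T$, inserting $(0,1)\in TR$, and using either $TR\cong R\times R$ or the vertical pullback. The action and the differences of Lemma 2 are also terms.

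For a symbol $K$ required to be a scalar or vector-valued cubical form, put

$$\Pi K(\xi)=\tfrac1{n!}\operatorname{Alt}\partial\big(K(r\cdot\xi)\big).$$

For a splitting required to be linear, write $H(r_1u,r_2v)=(r\cdot H(u,v))\dotplus E(r)$ and put $\Pi H=H\dotplus\partial E$.

In a polynomial model, $\Pi K$ is the alternating multilinear part of $K$, and the principal part of $\Pi H$ is the bilinear part of that of $H$. So they satisfy the constraints. In any model where $K$ and $H$ already satisfy the constraints, we have $\Pi K=K$ and $\Pi H=H$, because $\partial(r_1\cdots r_nu)=u$ and $E=0$.

Given an equation valid in constrained polynomial models, substitute $\Pi K$ and $\Pi H$ for the constrained symbols and apply §5. ∎

The extra "differential" condition $\eta_R\circ T\omega\circ\lambda=\omega$ imposed in [B] is automatic, for any $R$. It is the identity $\omega(\delta u)=\delta\,\omega(u)$ for $u$ independent of $\delta$, which follows from $R$-linearity and Lemma 1(b). On $\mathbb R^n$, cubical forms are ordinary differential forms [B, §6.1]. Thus Theorem A gives the Cartan calculus of [B] over $\mathbb Q$, including the fact that $\wedge$, $d$ and $\iota_v$ produce forms. It equally gives the Bianchi and Ricci identities of a linear connection.

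We give one further application. Let $K,L$ be vector-valued cubical forms of degrees $m,n$, and let $\xi$ be an $(m+n)$-cube. Apply $K$ in the first $m$ directions and $L$ in the last $n$, in either order. This gives two $2$-cubes with the same edges, so $LK\xi=KL\xi\dotplus\beta(\xi)$ for a unique vector $\beta(\xi)$. For a scalar or vector-valued form $\omega$ of degree $q\geq1$, define

$$[K,L]=\frac{\operatorname{Alt}\beta}{m!\,n!},\qquad i_K\omega=\frac{\operatorname{Alt}(\omega\circ K)}{m!\,(q-1)!},$$

where $K$ is again applied in the first $m$ directions. Put $i_K=0$ in degree $0$, and $\mathcal L_K=[i_K,d]$ on scalar forms.

**Corollary 9.** *On every object, the vector-valued cubical forms are a graded Lie algebra. The operators $i_K$ and $\mathcal L_K$ are graded derivations of the algebra of cubical forms, and*

$$[\mathcal L_K,\mathcal L_L]=\mathcal L_{[K,L]},\qquad[\mathcal L_K,i_L]=i_{[K,L]}-(-1)^{m(n-1)}\mathcal L_{i_LK}.$$

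*Proof.* In a polynomial model, let $\xi$ have edges $u_1,\dots,u_m,v_1,\dots,v_n$. Then $\beta(\xi)$ equals

$$(\partial_{K(u)}L)(v)+\sum_jL\big(v_1,\dots,(\partial_{v_j}K)(u),\dots,v_n\big)$$

minus the same expression with $(K,u)$ and $(L,v)$ exchanged, plus terms containing a second-order coordinate of $\xi$. These last terms are symmetric under a transposition, so $\operatorname{Alt}$ kills them. What remains is the coordinate formula for the Frölicher–Nijenhuis bracket. All the assertions are therefore classical in polynomial models [KMS, §8], and Theorem A applies. ∎

For microlinear spaces in synthetic differential geometry, the graded Jacobi identity is due to Nishimura [N], who also defines the bracket by a strong difference.

## 7. Proof of Theorem B

**Part 1.** Take $k=\mathbb F_2$. Let $N(A)\subset\mathbb F_2\otimes A$ be the span of the nonconstant monomials. Let $X(A)$ be the group with generators $x_m,z_m$, indexed by these monomials, and relations

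$$x_m^2=z_m^2=1,\qquad z_m\text{ central},\qquad[x_m,x_n]=z_{mn},$$

where $z_0=1$. It is a central extension $1\to N(A)\to X(A)\to N(A)\to1$. For any ordering of the monomials, it is given by the bilinear cocycle $(a,b)\mapsto\sum_{m>n}a_mb_n\,mn$.

If $a=\sum_ln_l\in A$ has square zero, the $x_{n_l}$ commute. Put $x_a=\prod_lx_{n_l}$ and $z_a=\prod_lz_{n_l}$. Then $x_a^2=1$ and $[x_a,x_b]=z_{ab}$. So $x_m\mapsto x_{\psi(m)}$, $z_m\mapsto z_{\psi(m)}$ makes $X$ a functor, and the extension is natural. Since $N$ preserves the tangent pullbacks, the five lemma shows that $X$ does too.

The kernel of $X(A\otimes W)\to X(A)$ is abelian. It is the free $\mathbb F_2\otimes A$-module on $x_\varepsilon,z_\varepsilon$. Left translation identifies it with each $T_g$, which gives (M).

Now $v(g)=gx_\varepsilon$ is a vector field on $X$ in $\mathcal E_{\mathbb F_2}$. The cubes $gx_{\varepsilon_1}x_{\varepsilon_2}$ and $gx_{\varepsilon_2}x_{\varepsilon_1}$ differ by $z_{\varepsilon_1\varepsilon_2}$. Hence $[v,v](g)=gz_\varepsilon$, which is not the zero vector.

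**Part 2.** Take $k=\mathbb R$. For $t=0,1,2,3$, let $V_t\subset\mathbb R^4$ be the plane spanned by $u_t=e_1+te_3$ and $v_t=e_2+te_4$. These planes meet pairwise in $0$. Write $u\sim v$ if one of $u,v$ is zero or both lie in the same $V_t$. For fixed $u$, the vectors $v\sim u$ form a subspace.

Let $X(A)$ consist of the sums $\sum_ma_mm$ over nonconstant monomials, with $a_m\in\mathbb R^4$, such that $a_m\sim a_n$ whenever $mn\neq0$.

Suppose monomials $m'$ and $n'$ occur in $\psi(m)$ and $\psi(n)$, and $m'n'\ne0$. Then $mn\ne0$, since there is no cancellation. Together with the subspace property, this shows that $X$ is a subfunctor of $\mathbb A_{\mathbb R^4}$. It is an $\mathbb R$-space for the same reasons as $F_\Sigma$. Note that $X(W)=\mathbb R^4$.

For $u\sim v$, let $b(u,v)$ be the first coordinate of $u$ times the second coordinate of $v$ if $u,v\in V_0$, and $0$ otherwise. This is linear in each argument on its domain. Define

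$$\omega\Big(\sum_ma_mm+\varepsilon\sum_na'_nn\Big)=\sum_{mn\ne0}b(a_m,a'_n)\,mn,$$

where $n$ may be $1$. Bilinearity and the observation above show that $\omega$ is natural. It commutes with scalings and is fibrewise linear. So it is a $1$-form.

On the cubes $\xi_t=u_t\varepsilon_1+v_t\varepsilon_2$ we have $d\omega(\xi_t)=b(u_t,v_t)-b(v_t,u_t)$. Therefore

$$d\omega(\xi_0)-3\,d\omega(\xi_1)+3\,d\omega(\xi_2)-d\omega(\xi_3)=1.\tag{7}$$

For a bilinear form $\alpha$ on $\mathbb R^4$, the function $t\mapsto\alpha(u_t,v_t)$ is quadratic, so its third difference vanishes. Hence $d\omega$ does not factor through a bilinear morphism on $T_2X$. Nor does any de Rham $2$-form restrict to the usual differential of $\omega$ on the four formal planes. So de Rham forms have no natural exterior derivative extending the usual one.

On a manifold, the left side of (7) vanishes for any four $2$-cubes whose edges depend affinely on $t$. This is an implication between equations that fails in $X$. ∎

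## 8. Proof of Theorem C

We use generalized elements, and "locally" means after passing to a covering. The hypothesis says that the maps $T_y\to T_{y_0}$ are locally surjective. The cases $n\le1$ are trivial. For $n\ge1$, factor $\mu_{n+1}$ as

$$T^n(TX)\xrightarrow{\ \mu_n\ }T_n(TX)\xrightarrow{\ \nu\ }T_{n+1}X,\qquad\nu(y;U_1,\dots,U_n)=(U_1|_{\delta=0},\dots,U_n|_{\delta=0},y),$$

where $\delta$ is the variable of $y$. The map $\nu$ is locally surjective, so by induction $\mu_{n+1}$ is too. Hence $\mu_{n+1}^*$ is injective. It takes de Rham forms to cubical forms, because $\mu_{n+1}$ is equivariant and linear in each direction.

Let $\omega$ be a cubical $(n+1)$-form on $X$. It is also a cubical $n$-form on $TX$. By induction, $\omega=\omega'\mu_n$ for a de Rham form $\omega'$ on $TX$.

We claim that $\omega'(U_1,\dots,U_n)=0$ whenever $U_1=\ell_y(v)$. By (1), locally $U_1=\delta U$ for some $U\in T_y$. Locally again, $(U,U_2,\dots,U_n)=\mu_n\xi$ for a cube $\xi$. The value in question is then $\omega$ of the cube $\xi|_{\varepsilon_1\mapsto\delta\varepsilon_1}$.

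By (1), this cube is the sum, in direction $\delta$, of a cube independent of $\varepsilon_1$ and a cube symmetric in $\varepsilon_1,\delta$. Linearity makes $\omega$ vanish on the first. Antisymmetry and the absence of $2$-torsion make it vanish on the second. This proves the claim.

By (L2), antisymmetry and additivity, $\omega'$ is constant on the fibres of $\nu$. The topology is subcanonical, so $\omega'$ descends to a morphism $\bar\omega:T_{n+1}X\to R$. It is antisymmetric because $\mu_{n+1}$ is an equivariant epimorphism. It is linear in its first argument because $\omega'$ is. Thus $\bar\omega$ is a de Rham form with $\mu_{n+1}^*\bar\omega=\omega$. ∎

Under this hypothesis, de Rham forms therefore inherit the Cartan calculus of [B].

## References

[AB] L. Aintablian, C. Blohmann, *Cartan calculus in tangent categories*, arXiv:2607.11169.

[B] C. Blohmann, *Cartan calculus of cubical forms in tangent categories*, arXiv:2609.05963.

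[Be] W. Bertram, *Differential geometry, Lie groups and symmetric spaces over general base fields and rings*, Mem. Amer. Math. Soc. 192 (2008).

[CC14] J. R. B. Cockett, G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014).

[CC15] J. R. B. Cockett, G. S. H. Cruttwell, *The Jacobi identity for tangent categories*, Cah. Topol. Géom. Différ. Catég. 56 (2015).

[CC17] J. R. B. Cockett, G. S. H. Cruttwell, *Connections in tangent categories*, Theory Appl. Categ. 32 (2017).

[CL] G. S. H. Cruttwell, M. Lanfranchi, *Ehresmann connections in tangent categories*, arXiv:2606.07037.

[CLW] G. S. H. Cruttwell, R. B. B. Lucyshyn-Wright, *A simplicial foundation for differential and sector forms in tangent categories*, J. Homotopy Relat. Struct. 13 (2018).

[G] R. Garner, *An embedding theorem for tangent categories*, Adv. Math. 323 (2018).

[KL] A. Kock, R. Lavendhomme, *Strong infinitesimal linearity, with applications to strong difference and affine connections*, Cah. Topol. Géom. Différ. Catég. 25 (1984).

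[KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[L] P. Leung, *Classifying tangent structures using Weil algebras*, Theory Appl. Categ. 32 (2017).

[N] H. Nishimura, *The Frölicher–Nijenhuis calculus in synthetic differential geometry*, arXiv:0810.5492.

[P] G. D. Plotkin, *A complete equational axiomatisation of partial differentiation*, MFPS 2020, arXiv:2006.06415.

[R] J. Rosický, *Abstract tangent functors*, Diagrammes 12 (1984).
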